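\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fvect}{{\mathfrak{vect}}}
\newcommand{\fcvect}{{\mathfrak{cvect}}}
\newcommand{\fle}{{\mathfrak{le}}}
\newcommand{\fsle}{{\mathfrak{sle}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Le}{\operatorname{Le}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\p}{\partial}
\newcommand{\Dx}{D^3_\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssec}{\subsection*}

\newcommand{\stmtname}{}
\newtheorem*{stmt}{\stmtname}
\newenvironment{Stmt}[1]{\renewcommand{\stmtname}{#1}\begin{stmt}}{\end{stmt}}

\begin{document}

\title[The elements and the bracket of $\fcvect(0|3)_*$]
{A short derivation of the elements and the bracket of the
exceptional Lie superalgebra $\fcvect(0|3)_*$}
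\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and complete proof of the Shchepochkina--Post description of
$\fcvect(0|3)_*\subset\fvect(4|3)$: the general form of its elements, its
presentation by two glued copies of $\fle(3)$, and its bracket. The proof rests
on one observation. An element is determined by its restriction to the subspace
$\xi=0$, and also by its restriction to the hyperplane $y=0$. The first
restriction replaces the integration of the defining equations, and the second
gives the commutation relations.
\end{abstract}

\maketitle

\section*{Introduction}

Besides the infinite series, there are five exceptional simple
infinite-dimensional Lie superalgebras of vector fields \cite{Sh1}, \cite{K2}.
One of them is the Cartan prolong $\fcvect(0|3)_*$, now also called
$\mathfrak{vle}(4|3)$; its completion is $E(3,6)$.

Shchepochkina and Post \cite{ShP} made this prolong explicit. They found
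differential equations for it, expressed the general solution by two generating
functions, showed that the algebra is glued from two copies of $\fle(3)$, and
computed the bracket. Their proof integrates the equations one after another.
The two embeddings of $\fle(3)$ and the mixed bracket are then established by
computing commutators, and much of this is left to direct verification. Later
accounts such as \cite{BGLLS} refer to \cite{ShP} for the formulas. Cheng and
Kac \cite{ChK} gave a different model of $E(3,6)$, made of tensor fields in
three even variables; see also \cite{CaK}. For the realization on $\Cee^{3|6}$,
see \cite{La}.

The aim of this note is a simpler proof of the results of \cite{ShP}, namely
Theorems 2.1, 3.3 and 4.1 below and the table at the end. The defining equations
can be solved for the derivatives in the odd variables $\xi$, and also for the
derivatives in one even variable $y$. So a solution is determined by its Cauchy
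data on $\xi=0$, or on $y=0$. As a result, the system need not be integrated,
neither embedding of $\fle(3)$ requires a computation of commutators, and the
mixed bracket comes down to three applications of the Leibniz rule. Simplicity
of the algebra follows in a few lines.

The statements, and the formulas for $i_1$, $i_2$, $\alpha$ and $\varphi$, are
due to \cite{ShP}; we correct one sign in the table. The description of prolongs
by equations with constant coefficients comes from \cite{ShP}, \cite{Sh2}. Our
data on $\xi=0$ turn out to be the parameters of the Cheng--Kac model (Remark
4.3). No result of these papers is used in the proofs.

We work over $\Cee$, and all functions are polynomials.

\section*{\S 0. Background}

\ssec{0.1} Let $u_1,u_2,u_3,y$ be even and $\xi_1,\xi_2,\xi_3$ odd
indeterminates; $p$ denotes parity, and $\p_i=\p_{\xi_i}$ is the left
derivative. The triple $(i,j,k)$ is always an even permutation of $(1,2,3)$. Put
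$\hat\xi_i=\xi_j\xi_k$ and $\Xi=\xi_1\xi_2\xi_3$. The operators $\grad$, $\Div$,
$\curl$ refer to $u$ only. We write the elements of $\fvect(4|3)$ as
\[
D=Q\cdot\p_u+P\cdot\p_\xi+R\,\p_y .
\]
Set $\Delta=\sum\p_{u_i}\p_i$ and $\Dx=\p_1\p_2\p_3$. For $f\in\Cee[u,\xi]$ set
\[
\Le_f=\sum_i\bigl((\p_{u_i}f)\,\p_i+(-1)^{p(f)}(\p_if)\,\p_{u_i}\bigr),
\qquad A_f=\sum_i(\p_j\p_kf)\,\p_i .
\]
The Buttin bracket $\{f,g\}=\Le_f(g)$ satisfies
$[\Le_f,\Le_g]=\Le_{\{f,g\}}$. It makes $\Cee[u,\xi]/\Cee$, with reversed
parity, the Lie superalgebra $\fle(3)$. The conditions $\Delta f=\Dx f=0$ single
out its subalgebra $\fsle^\circ(3)$. If we expand
\[
f=a+X\cdot\xi+B\cdot\hat\xi+c\,\Xi, \tag{0.1}
\]
with $a,X_i,B_i,c\in\Cee[u]$, then
\[
\Delta f=\Div X-\curl B\cdot\xi+\grad c\cdot\hat\xi,\quad \Dx f=-c,\quad
A_f=-(B+c\xi)\cdot\p_\xi . \tag{0.2}
\]
For $a\in\Cee[u]$, let $\Delta^{-1}a$ be any $X\cdot\xi$ with $\Div X=a$. The
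choice will never matter.

\ssec{0.2. The prolong} Let $\Lambda$ be the Grassmann algebra on
$\eta_1,\eta_2,\eta_3$. The simple $24$-dimensional Lie superalgebra
$\fvect(0|3)$ of its derivations \cite{K1} acts on $\Lambda/\Cee$. Identify
$\Lambda/\Cee$ with the space $\fg_{-1}$ of constant fields by the odd map
$v\mapsto\overline v$, where
\[
\overline{\eta_1\eta_2\eta_3}=-\p_y,\qquad
\overline{\eta_j\eta_k}=-\p_{i},\qquad \overline{\eta_i}=-\p_{u_i}.
\]
Then $W\in\fvect(0|3)$ becomes the linear field such that
$[W,\overline v]=\overline{Wv}$. With $d=u\cdot\p_u+\xi\cdot\p_\xi+y\p_y$, put
$\fg_0=\fvect(0|3)\oplus\Cee d$, so that $\dim\fg_0=25$. For $r\geq1$, let
$\fg_r$ consist of the fields $D$ with coefficients homogeneous of degree $r+1$
such that $[\fg_{-1},D]\subset\fg_{r-1}$. The Cartan prolong
$\fg=\bigoplus_{r\geq-1}\fg_r$ is the Lie superalgebra $\fcvect(0|3)_*$. The
same construction without $d$ gives $\fvect(0|3)_*$.

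\ssec{0.3. Signs} We use the usual ``even rules'' \cite{DM}: scalars may be
taken from an auxiliary Grassmann algebra, and are written on the left. After
multiplication by odd scalars, it suffices to check a multilinear identity for
even vector fields and odd generating functions. The signs in the general case
appear when these scalars are moved to the left and cancelled. Note that
$\Le_f$, $A_f$, $(-1)^{p(f)}\Delta f$, $(-1)^{p(f)}\Dx f$ and $\overline v$ are
linear with respect to such scalars.

\section*{\S 1. The equations of $\fcvect(0|3)_*$}

\ssec{1.1} Let $S$ be the span of the fields $D$, homogeneous in parity, that
satisfy the following system, where $\eps=(-1)^{p(D)}$ and $m,n=1,2,3$:
\begin{gather*}
\p_yQ_i=0, \tag{1.1}\\
\p_iQ_i=0,\qquad \eps\,\p_jQ_i=-\eps\,\p_iQ_j=\p_yP_k, \tag{1.2}\\
\eps\,\p_mP_n=-\p_{u_n}Q_m+\tfrac12\delta_{mn}(\Div Q+\p_yR), \tag{1.3}\\
\eps\,\p_iR=(\curl P)_i. \tag{1.4}
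\end{gather*}
These are the equations (2.1)--(2.6) of \cite{ShP}, regrouped. They have
constant coefficients, so $[\fg_{-1},S]\subset S$. We say that $D$
\emph{vanishes} on a subspace if all seven of its coefficients do.

\begin{Stmt}{1.2. Lemma}
If $D\in S$ vanishes on $\xi=0$, or on $y=0$, then $D=0$.
\end{Stmt}

\begin{proof}
Equations (1.2)--(1.4) express all $\xi$-derivatives of $Q,P,R$ through
derivatives in $u$ and $y$. Hence, if a solution $D$ vanishes on $\xi=0$, so do
the solutions $[\p_i,D]$. By induction, all Taylor coefficients of $D$ in $\xi$
are zero. Equations (1.1)--(1.3) express all $y$-derivatives through derivatives
in $u$ and $\xi$, so the same argument applies to $y=0$.
\end{proof}

\begin{Stmt}{1.3. Lemma}
$S=\fg$.
\end{Stmt}

\begin{proof}
Take new odd scalars $\theta_1,\theta_2,\theta_3$ and put
$\zeta_i=\eta_i+\theta_i$,
\begin{align*}
T&=-\overline{\zeta_1\zeta_2\zeta_3}
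  =\p_y+\sum_i\theta_i\p_i+\sum_i\theta_j\theta_k\p_{u_i},\\
T_i&=-\overline{\zeta_j\zeta_k}=\p_i+\theta_j\p_{u_k}-\theta_k\p_{u_j}.
\end{align*}
A derivation of $\Lambda$ sends $\zeta_1\zeta_2\zeta_3$ to a linear combination
of $\zeta_1\zeta_2\zeta_3$ and the $\zeta_j\zeta_k$. Also $[T,d]=T$. So for even
$D\in\fg_0$ the field $[T,D]$ is a linear combination of $T$ and the $T_i$. The
coefficients of every even combination of these four fields satisfy
$Q_i=\theta_jP_k-\theta_kP_j-\theta_j\theta_kR$. For $[T,D]$ this reads
\[
TQ_i=\theta_j\,TP_k-\theta_k\,TP_j-\theta_j\theta_k\,TR . \tag{1.5}
\]
The terms of degree $0$, $1$ and $3$ in $\theta$ are (1.1), (1.2) and (1.4). The
terms of degree $2$ are (1.3) for $m\ne n$, together with
\[
\p_{u_i}Q_i+\p_iP_i=\textstyle\sum_m\p_mP_m-\p_yR .
\]
Summation over $i$ shows that the right side equals $\frac12(\Div Q+\p_yR)$, so
these last equations are equivalent to (1.3) for $m=n$. Thus $\fg_0\subset S$.

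The space $S$ is graded and contains $\fg_{-1}$. A linear solution is determined
by its restriction to $\xi=0$, where $Q$ is linear in $u$ and $P,R$ are linear
in $u,y$. Hence $\dim S_0\leq9+12+4=25$, and $S_0=\fg_0$.

Let $D$ have degree $r\geq1$. For each equation, the difference of its two sides
is a homogeneous polynomial of degree $r$, which is zero if and only if all its
first derivatives are. So $D\in S$ if and only if $[\fg_{-1},D]\subset S$, and
$S_r=\fg_r$ by induction.
\end{proof}

\ssec{1.4. Remark} With $\theta_i=d\xi_i/dy$, identity (1.5) is the condition
for $D$ to be an infinitesimal point symmetry of the Monge system
\[
\frac{du_i}{dy}=\frac{d\xi_j}{dy}\,\frac{d\xi_k}{dy}\qquad(i=1,2,3).
\]
This gives a geometric meaning to the equations, as asked in
\cite[Remark 2.5]{ShP}. Compare the super Hilbert--Cartan equation of
\cite{KST}, whose symmetry algebra is $G(3)$.

\section*{\S 2. The general solution}

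For $f\in\Cee[u,\xi]$ set
\begin{align*}
i_2f&=\Le_f+yA_f-(-1)^{p(f)}\bigl(y\Delta f+y^2\Dx f\bigr)\p_y,\\
\alpha_f&=[\p_y,i_2f]=A_f-(-1)^{p(f)}\bigl(\Delta f+2y\Dx f\bigr)\p_y .
\end{align*}
We call $\langle D\rangle=(Q,P,R)|_{\xi=0}$ the \emph{data} of $D$. A triple
$(Q,P,R)\in\Cee[u,y]^3\times\Cee[u,y]^3\times\Cee[u,y]$ is \emph{admissible} if
the degrees of $Q$, $P$, $R$ in $y$ are at most $0$, $1$, $2$, respectively.

\begin{Stmt}{2.1. Theorem}
The elements of $\fcvect(0|3)_*$, that is, the solutions of
$(1.1)$--$(1.4)$, are exactly the fields
\[
D=i_2f+\alpha_g,\qquad f,g\in\Cee[u,\xi].
\]
The map $D\mapsto\langle D\rangle$ is a bijection of $\fcvect(0|3)_*$ onto the
space of admissible triples.
\end{Stmt}

\begin{proof}
For odd $f$, the coefficients of $i_2f$ are
\[
Q_i=-\p_if,\qquad P_i=\p_{u_i}f+y\,\p_j\p_kf,\qquad R=y\Delta f+y^2\Dx f .
\]
Equations (1.1) and (1.2) are evident. Both sides of (1.3) equal
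$\p_{u_n}\p_mf+\delta_{mn}y\Dx f$, and both sides of (1.4) equal
$y(\p_{u_j}\p_i\p_j-\p_{u_k}\p_k\p_i)f$. So $i_2f$ is a solution, and hence so
is $\alpha_f=[\p_y,i_2f]$.

The data of any solution are admissible: $\p_yQ=0$ gives $\p_y^2P=0$ by (1.2),
and then $\p_y^3R=0$ by (1.3). For $f$ as in (0.1), we read off
\[
\begin{aligned}
\langle i_2f\rangle&=(-X,\ \grad a-yB,\ y\Div X-y^2c),\\
\langle\alpha_f\rangle&=(0,\ -B,\ \Div X-2yc).
\end{aligned}\tag{2.1}
\]
Given an admissible triple, choose $f$ to match $Q$, the coefficient of $y$ in
$P$, and the coefficient of $y^2$ in $R$. What remains is of the form
$\langle\alpha_g\rangle$, because every polynomial is a divergence. By Lemma
1.2, $i_2f+\alpha_g$ is the only solution with these data.
\end{proof}

\begin{Stmt}{2.2. Corollary}
$\fcvect(0|3)_*$ is simple.
\end{Stmt}

\begin{proof}
Bracketing with constant fields shows that a nonzero ideal contains some
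$\overline v\neq0$. Applying to $v$ suitable derivatives $\p_{\eta_m}$, and then
a suitable $\eta_1\p_{\eta_n}$, we see that the ideal contains $\p_{u_1}$. But
$\ad\p_{u_1}$ acts on admissible triples by differentiation in $u_1$, so it is
surjective.
\end{proof}

\section*{\S 3. Gluing two copies of $\fle(3)$}

\begin{Stmt}{3.1. Lemma}
The map $i_2:\fle(3)\to\fg$ is an embedding of Lie superalgebras.
\end{Stmt}

\begin{proof}
The field $i_2f$ is tangent to $y=0$ and restricts there to $\Le_f$. So $i_2$ is
injective, and $[i_2f,i_2g]-i_2\{f,g\}\in\fg$ vanishes on $y=0$. Apply Lemma
1.2.
\end{proof}

\ssec{3.2. The second embedding} Consider the even elements
\[
E=\p_y,\qquad F=-i_2\Xi=\hat\xi\cdot\p_u+y\,\xi\cdot\p_\xi+y^2\p_y
\]
of $\fg$. On data, $\ad E$ acts as $\p_y$, and $\ad F$ acts by
\[
(Q,P,R)\mapsto(0,\ y^2\p_yP-yP,\ y^2\p_yR-2yR).
\]
Both operators have cube zero on admissible triples, so
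$\varphi=e^{\ad E}e^{\ad F}e^{\ad E}$ is an automorphism of $\fg$. It is the
usual Weyl element of $\fsl(2)$ acting on polynomials in $y$ of degree $\leq0$,
$\leq1$ and $\leq2$:
\[
(Q,\ P^0+yP^1,\ R^0+yR^1+y^2R^2)\mapsto(Q,\ P^1-yP^0,\ R^2-yR^1+y^2R^0).
\]
The data of an even field have $P=0$, and those of an odd field have $Q=R=0$.
Hence $\varphi^2D=(-1)^{p(D)}D$. Define $i_1=\varphi\circ i_2$. This is an
embedding of $\fle(3)$, and
\begin{gather*}
\varphi\,i_2f=i_1f,\qquad \varphi\,i_1f=(-1)^{p(f)+1}i_2f, \tag{3.1}\\
\langle i_1f\rangle=(-X,\ -B-y\grad a,\ -c-y\Div X). \tag{3.2}
\end{gather*}
Comparing (3.2) with (2.1), we obtain the following dictionary.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\deg_\xi h& i_1h&\alpha_h\\ \hline
0& i_2\Delta(h\Xi)&0\\
1& i_2h+\alpha_{(\Delta h)\Xi}&-i_1\bigl((\Delta h)\Xi\bigr)\\
2& \alpha_h& i_1h\\
3& \alpha_{\Delta^{-1}\Dx h}&(i_2-i_1)\Delta^{-1}\Dx h
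\end{array}\tag{3.3}
\]
The middle column shows that $i_1$ is the map so denoted in \cite{ShP}.

\begin{Stmt}{3.3. Theorem}
{\rm a)} $\fcvect(0|3)_*=i_1(\fle(3))+i_2(\fle(3))$.

{\rm b)} The two summands are glued along $\fsle^\circ(3)$: we have $i_2f=i_1h$
if and only if, modulo constants,
\[
f=a+X\cdot\xi+\grad b\cdot\hat\xi,\qquad h=b+X\cdot\xi-\grad a\cdot\hat\xi
\]
for some $a,b,X_i\in\Cee[u]$ with $\Div X=0$.

{\rm c)} $i_1(\fle(3))=\fvect(0|3)_*$.
\end{Stmt}

\begin{proof}
Part a) follows from Theorem 2.1 and the last column of (3.3). For b), equate
the data (2.1) of $i_2f$ and (3.2) of $i_1h$. By (0.2), the functions $f$ that
occur are exactly those of $\fsle^\circ(3)$, and the same holds for $h$.

For c), put $\sigma(D)=\p_yR-\Div Q$. By (1.3), the supertrace of $D\in\fg_0$ is
a fixed nonzero multiple of $\sigma(D)$. So $\sigma$ vanishes on the simple
algebra $\fvect(0|3)$, whereas $\sigma(d)=-2$. The last paragraph of the proof
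of Lemma 1.3 now shows that $\fvect(0|3)_*$ is the kernel of $\sigma$ on $\fg$.
For odd $f$,
\[
\sigma(i_2f)=2(\Delta f+y\Dx f),\qquad \sigma(\alpha_f)=2\Dx f .
\]
By (3.3), $\sigma(i_1h)=0$ for all $h$. Hence $\sigma(i_1h+i_2f)=0$ if and only
if $f\in\fsle^\circ(3)$, and then $i_2f\in i_1(\fle(3))$ by b).
\end{proof}

Note also that $i_2f$ has degree $\deg f-2$, and by (3.2) $i_1f$ has degree
$\deg_uf-1$. So $i_2$ preserves the standard grading of $\fle(3)$, and $i_1$
preserves the grading denoted $\fle(3;3)$ in \cite{ShP}.

\section*{\S 4. The bracket}

Within each copy of $\fle(3)$ we have the Buttin bracket. The mixed brackets all
come from one formula.

\begin{Stmt}{4.1. Theorem}
For $f,g\in\Cee[u,\xi]$,
\[
[i_2f,\alpha_g]=i_2H-\alpha_{f\Delta g},\quad\text{where}\quad
H=f\,\Dx g-(-1)^{(p(f)+1)(p(g)+1)}A_gf .
\]
\end{Stmt}

\begin{proof}
Let $f,g$ be odd, and put $w=\Delta g$ and $\beta_i=\p_j\p_kg$. Then
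\[
\Delta w=0,\quad \p_m\beta_n=\delta_{mn}\Dx g,\quad
\p_iw=(\curl\beta)_i,\quad \p_j\p_kw=\p_{u_i}\Dx g .
\]
Both sides of the formula lie in $\fg$, so by Lemma 1.2 it suffices to compare
them on $y=0$. There the claim is
\[
[\Le_f,A_g]-wA_f+(\Le_fw-w\Delta f)\,\p_y=\Le_H-A_{fw}-\Delta(fw)\,\p_y .
\]
The coefficients of $\p_y$ agree, since $\Delta(fw)=w\Delta f-\Le_fw$. The
coefficient of $\p_{u_i}$ on the left is $A_g\p_if$, and on the right it is
\[
-\p_iH=-(\p_if)\Dx g+\textstyle\sum_m\p_i(\beta_m\p_mf)=A_g\p_if .
\]
The coefficient of $\p_i$ on the left is
\[
(\p_{u_i}f)\Dx g-\textstyle\sum_m(\p_mf)\p_{u_m}\beta_i-A_g\p_{u_i}f-w\,\p_j\p_kf .
\]
On the right it is the difference of
\begin{align*}
\p_{u_i}H&=(\p_{u_i}f)\Dx g+f\,\p_{u_i}\Dx g-A_g\p_{u_i}f
   -\textstyle\sum_m(\p_mf)\p_{u_i}\beta_m,\\
\p_j\p_k(fw)&=w\,\p_j\p_kf+(\p_kf)\p_jw-(\p_jf)\p_kw+f\,\p_{u_i}\Dx g .
\end{align*}
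So the left coefficient minus the right one equals
\[
(\p_jf)\bigl((\curl\beta)_k-\p_kw\bigr)-(\p_kf)\bigl((\curl\beta)_j-\p_jw\bigr)=0.
\qedhere
\]
\end{proof}

\ssec{4.2. The table} Let $m=\deg_\xi f$ and $n=\deg_\xi h$. We substitute the
middle column of (3.3) for $i_1h$ and use Lemma 3.1 and Theorem 4.1. This gives
\[
[i_2f,i_1h]=
\begin{cases}
i_2\{f,\Delta(h\Xi)\}&\text{if } n=0,\\
i_2\{f,h\}+\alpha_{\{f,\Delta h\}\Xi}&\text{if } m=n=1,\\
(-1)^{m}i_2(A_hf)-\alpha_{f\Delta h}&\text{if } n=2,\\
-\alpha_{f\Dx h}&\text{if } n=3.
\end{cases}
\]
In the second line $g=(\Delta h)\Xi$, so that $H=0$ and
$f\Delta g=-\{f,\Delta h\}\Xi$. The last column of (3.3) turns each $\alpha$
into a pair of functions. Four entries are then rewritten by means of (0.2):
\begin{itemize}
\item for $(m,n)=(0,2)$, we have $\Delta(f\Delta h)=\{f,\Delta h\}$;
\item for $(1,2)$, we have $(A_hf)\Xi=-fh$, so $i_2(A_hf)=i_1\Delta(fh)$ by
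Theorem 3.3\,b);
\item for $(3,2)$, we have $A_hf=h\Dx f$;
\item for $(1,3)$, we have $\Delta(f\Dx h)\,\Xi=-f\Delta h-(\Delta f)h$.
\end{itemize}
Finally, (3.1) gives the symmetry
\[
[i_2h,i_1f]=-(-1)^{m(n+1)}\varphi[i_2f,i_1h].
\]
It yields the entries $(0,1)$, $(2,1)$, $(3,1)$, $(2,0)$, $(3,0)$ from the
transposed ones. The result is displayed at the end of the note.

It agrees with the table in the arXiv version of \cite{ShP}, except for the sign
of the entry $(2,0)$. To confirm our sign, take $f=u_1\xi_3\xi_1$ and $h=u_3$.
Then $\{f,\Delta(h\Xi)\}=\Xi$ and $\{\Delta f,h\}=1$.

\ssec{4.3. Remark} The bracket can also be written directly on data. View the
data of an even element as a field $Z=Q\cdot\p_u+R\p_y$ on $\Cee^4$, and those
of an odd element as a $1$-form $P\cdot du$ depending on $y$. Restrict the
commutator to $\xi=0$ and eliminate the $\xi$-derivatives by (1.2)--(1.4). Two
even elements then have their usual bracket, and
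\begin{align*}
[Z,P]&=L_QP+R\,\p_yP-\tfrac12(\Div Q+\p_yR)P,\\
[P,P']&=-(P\times\p_yP'+P'\times\p_yP)\cdot\p_u
        -(P\cdot\curl P'+P'\cdot\curl P)\,\p_y,
\end{align*}
where $L_Q$ is the Lie derivative. Up to normalization, this is the polynomial
form of the model $W_3\oplus(\Omega^0\otimes\fsl(2))\oplus
((\Omega^1)^{-1/2}\otimes\Cee^2)$ of \cite{ChK}.

\section*{The brackets $[i_2f,i_1h]$}

\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|}
\hline
\deg_\xi f&\deg_\xi h=0&\deg_\xi h=1\\ \hline\hline
0& i_2\{f,\Delta(h\Xi)\}&-i_1\{\Delta(f\Xi),h\}\\ \hline
1& i_2\{f,\Delta(h\Xi)\}& i_2\{f,h\}+(i_1-i_2)\Delta^{-1}\{f,\Delta h\}\\ \hline
2& i_2\bigl(\{\Delta f,h\}\Xi\bigr)& i_2\bigl(\Delta(fh)-(\Delta f)h\bigr)\\ \hline
3& 0& i_2\bigl(f\Delta h+(\Delta f)h\bigr)\\ \hline
\end{array}
\]

\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|}
\hline
\deg_\xi f&\deg_\xi h=2&\deg_\xi h=3\\ \hline\hline
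0& i_1\bigl(\{f,\Delta h\}\Xi\bigr)&0\\ \hline
1& -i_1\bigl(\Delta(fh)+f\Delta h\bigr)&-i_1\bigl(f\Delta h+(\Delta f)h\bigr)\\ \hline
2& i_2(A_hf)+(i_1-i_2)\Delta^{-1}\Dx(f\Delta h)&-i_1(f\Dx h)\\ \hline
3& -i_2(h\Dx f)&(i_1-i_2)\Delta^{-1}(\Dx f\cdot\Dx h)\\ \hline
\end{array}
\]

\begin{thebibliography}{BGLLS}

\bibitem[BGLLS]{BGLLS} S.~Bouarroudj, P.~Grozman, A.~Lebedev, D.~Leites,
I.~Shchepochkina, Simple vectorial Lie algebras in characteristic 2 and their
superizations. SIGMA 16 (2020), 089.

\bibitem[CaK]{CaK} N.~Cantarini, V.~Kac, Infinite dimensional primitive linearly
compact Lie superalgebras. arXiv:math/0511424.

\bibitem[ChK]{ChK} S.-J.~Cheng, V.~Kac, Structure of some $\mathbb Z$-graded Lie
superalgebras of vector fields. Transform. Groups 4 (1999), 219--272.

\bibitem[DM]{DM} P.~Deligne, J.~Morgan, Notes on supersymmetry (following Joseph
Bernstein). In: Quantum fields and strings: a course for mathematicians, vol.~1,
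AMS, 1999, 41--97.

\bibitem[K1]{K1} V.~Kac, Lie superalgebras. Adv. Math. 26 (1977), 8--96.

\bibitem[K2]{K2} V.~Kac, Classification of infinite-dimensional simple linearly
compact Lie superalgebras. Adv. Math. 139 (1998), 1--55.

\bibitem[KST]{KST} B.~Kruglikov, A.~Santi, D.~The, $G(3)$-supergeometry and a
supersymmetric extension of the Hilbert--Cartan equation. arXiv:1908.09106.

\bibitem[La]{La} T.~A.~Larsson, Structures preserved by consistently graded Lie
superalgebras. arXiv:math-ph/0106004.

\bibitem[Sh1]{Sh1} I.~Shchepochkina, The five exceptional simple Lie
superalgebras of vector fields and their fourteen regradings. Represent. Theory
3 (1999), 373--415.

\bibitem[Sh2]{Sh2} I.~Shchepochkina, How to realize Lie algebras by vector
fields. arXiv:math/0509472.

\bibitem[ShP]{ShP} I.~Shchepochkina, G.~Post, Explicit bracket in the
exceptional simple Lie superalgebra $\fcvect(0|3)_*$. arXiv:physics/9703022.

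\end{thebibliography}

\end{document}
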